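# Intrinsic Universality with Three States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that three states suffice for intrinsic universality in one-dimensional cellular automata with nearest neighbors. We give an explicit rule on the states $\{0,1,2\}$ that simulates every one-dimensional cellular automaton, representing each simulated state by one fixed block of cells. The smallest such automaton previously known, due to Ollinger and Richard (2008), has four states. For this neighborhood, only the two-state case remains open.

The construction resembles the supertiles that Doty, Lutz, Patitz, Summers and Woods designed for self-assembly. Every block carries the simulated rule as a lookup table, and the two inputs of a simulated cell are joined into an address. We save states by making the table perform its own lookup, as a sequence of four Boolean operations applied uniformly to a passing stream of bits. The same method gives an intrinsically universal one-way automaton with six states.

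## 1. Introduction

Cellular automata show that a uniform medium obeying a simple local law can behave in arbitrarily complicated ways. Since the work of Banks [2] in 1970, a recurring question has been how simple that law can be. A demanding benchmark is *intrinsic universality*: one automaton must reproduce the evolution of every other, on all configurations, up to a constant rescaling of space and time.

In two dimensions Banks already reached the optimum of two states. In one dimension, where each cell reads itself and its two nearest neighbors, progress has been slower. Albert and Čulik [1] used 14 states in 1987, Ollinger [11] used 6 in 2002, and Ollinger and Richard [13, 14] used 4 in 2008. Ollinger's survey [12] describes the problem of minimizing this number. To our knowledge, it has been open since then whether three states suffice.

In this paper we prove that they do. The simulation is injective, so each simulated state has exactly one representation. The proof is self-contained and needs no computer verification. The local rule enters only through eight short identities.

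The plan has a parallel in tile self-assembly. Doty, Lutz, Patitz, Summers and Woods [5] built one tile set that simulates every locally consistent tile system. Each of their supertiles contains the whole simulated system as a lookup table. The inputs of a supertile are joined into an address, which travels along the table to its entry. Blanks are spliced into the table so that reading it does not hide it from later use. We keep the lookup table, and our construction has analogues of the other two features.

Their lookup procedure, however, relies on counters, comparisons and copying, and we have no states to spend on these. Our first new ingredient is a lookup procedure that needs no such machinery. An address is the length of a run of ones in a binary stream, and we show that *any* table on such addresses is a composition of four Boolean operations on streams. Our second ingredient is a way to fit these four operations into three states. The state 2 serves both as a permanent marker, whose spacing selects the operation, and as a temporary record that the last two input bits were ones.

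The closest earlier work is that of Ollinger and Richard [13, 14]. They too reduce the problem to simulating one-way automata, write states in unary, add two inputs to form an address, and store the table in the distances between markers. Their lookup is carried out by collisions among five kinds of particles. We also borrow several standard tools: dilation and erosion of sets [15], the replication property of the XOR rule [7], and signals of two speeds [8]. The idea of programming a uniform array by a sequence of operations applied everywhere at once appears in the work of Lloyd [6].

For the weaker property of Turing universality, two states are enough. Cook [3] proved that Rule 110 has this property, and Neary and Woods [9] proved that predicting Rule 110 is P-complete. Noronha [10] recently emulated Rule 110 by a periodic arrangement of simpler rules. These results do not give intrinsic universality, as discussed for Rule 110 in [12]. We do not decide whether any two-state nearest-neighbor rule is intrinsically universal. Our theorem shows that the minimum number of states is two or three.

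## 2. Intrinsic Universality in Cellular Automata

In this section we recall the notion of simulation and reduce the class of automata to be simulated. For integers $a<b$, the *interval* $[a,b)$ is the set $\{a,\dots,b-1\}$, and its *length* is $b-a$. Intervals are thus finite and nonempty. For $b\le a$, the notation $[a,b)$ stands for $\emptyset$.

A *cellular automaton* with finite state set $S$, radius $r\ge1$ and local rule $g:S^{2r+1}\to S$ is the map $G:S^{\mathbb Z}\to S^{\mathbb Z}$ given by $G(c)_k=g(c_{k-r},\dots,c_{k+r})$. It is *one-way* if $G(c)_k$ depends only on $c_{k-1}$ and $c_k$, in which case we write $G(c)_k=g(c_{k-1},c_k)$. The *shift* $\sigma_z$ is defined by $\sigma_z(c)_k=c_{k-z}$.

Informally, $U$ simulates $G$ if blocks of cells of $U$, observed at regular times, behave like single cells of $G$. Let $U$ have state set $Q$. Given $\iota:S\to Q^m$, let $\bar\iota(c)$ be the configuration that carries the word $\iota(c_k)$ on $[km,(k+1)m)$ for every $k$. We say that $U$ *simulates* $G$ if there are integers $m,T\ge1$, an integer $z$ and a map $\iota:S\to Q^m$ such that

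1. $\iota$ is injective, and
2. $\sigma_z U^T(\bar\iota(c))=\bar\iota(G(c))$ for every $c\in S^{\mathbb Z}$.

We call $U$ *intrinsically universal* if it simulates every one-dimensional cellular automaton. This is Definition 1 of [12], or universality for strong injective simulation in the terminology of [4]. It implies the notion used in [13], which also allows a shift but lets several blocks represent one state. Composing $U$ with a shift does not change which automata it simulates.

The following reduction is standard.

**Lemma 2.1.** *If $U$ simulates every one-way automaton, then $U$ is intrinsically universal.*

*Proof.* Let $G$ have state set $S$, radius $r$ and local rule $g$. Define a one-way automaton $G'$ whose states are the words over $S$ of lengths $1,\dots,2r$. Suppose a cell holds $v$ and its left neighbor holds a word with first letter $s$. The cell becomes $sv$ if $|v|<2r$, and $g(sv)$ if $|v|=2r$.

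Starting from $c\in S^{\mathbb Z}$, cell $k$ holds $c_{k-j}\cdots c_k$ after $j<2r$ steps. Hence $(G')^{2r}(c)=\sigma_rG(c)$. If $U$ simulates $G'$ with parameters $m,T,z,\iota$, then it simulates $G$ with parameters $m,\ 2rT,\ 2rz-rm$ and the restriction of $\iota$ to $S$. ∎

## 3. An Intrinsically Universal Three-State Automaton

In this section we present the automaton and prove that it is universal. Define $f:\{0,1,2\}^3\to\{0,1,2\}$ by

$$
f(a,b,c)=
\begin{cases}
(a+b+1)\bmod 2 & \text{if } b\ne2,\ c\ne2,\\
2 & \text{if } b\ne 2,\ c=2,\\
0 & \text{if } b=2,\ a=0,\\
\min(c+1,2) & \text{if } b=2,\ a=1,\\
c & \text{if } b=2,\ a=2.
\end{cases}
$$

**Theorem 3.1 (Main theorem).** *The three-state cellular automaton $U(x)_i=f(x_{i-1},x_i,x_{i+1})$ is intrinsically universal.*

We work in a moving frame, with the automaton $V=\sigma_1U$:
$$V(x)_i=f(x_{i-2},x_{i-1},x_i).$$
Under $V$, information flows from left to right, and the third argument of $f$ is the cell's own state. By Lemma 2.1, it suffices to show that $V$ simulates every one-way automaton. We do so in Sections 3.2–3.4.

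### 3.1. High-Level Overview

Certain cells, which we call walls, stay in state 2 forever. A stream of bits flows past them. The spacing of the walls determines which of four operations is applied to the stream at each place (Section 3.2). The walls are unaffected by the stream, so a table stored in their spacing can be read indefinitely.

A sequence of symbols is sent as a sequence of widely separated runs of ones. Both endpoints of a run depend on its symbol, in such a way that the gap between two consecutive runs determines both symbols. Complementing the stream turns these gaps into runs, which become the addresses.

Each table entry recognizes the shortest address not yet treated and replaces it by its answer. The answer is padded to be longer than every address, so later entries ignore it. The padding is removed at the end (Section 3.3).

One copy of the table thus applies one step of a one-way automaton to a sequence that is spread out in *time*. The definition of simulation asks for a configuration spread out in *space*. We convert one into the other by sending a fast signal and a slow signal through an infinite row of tables (Section 3.4).

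### 3.2. Streams and Gates

A *stream* is a function $u:\mathbb Z\to\{0,1\}$ of time. We identify it with the set $A=\{t:u(t)=1\}$.

A *device* of width $W$ and memory $\rho$ is a list of $W$ functions $\xi_1,\dots,\xi_W$ from $\{0,1\}^\rho$ to the state set. On input $u$, its $j$th cell at time $t$ is in state
$$x_j(t)=\xi_j(u(t-1),\dots,u(t-\rho)).$$
We require the following for every input.

1. The last cell takes only the values 0 and 1. The stream $x_W$ is the *output*.
2. Put $x_0=u$. Then $x_j(t+1)=f(x_{j-2}(t),x_{j-1}(t),x_j(t))$ for all $t$ and $1\le j\le W$, whichever state is used for $x_{-1}(t)$.

A device therefore describes an evolution of $W$ consecutive cells under $V$, driven by the cell to their left. Two devices placed side by side form a device, in which the output of the first is the input of the second.

A device *computes* an operation $\Phi$ on subsets of $\mathbb Z$ with *delay* $d$ if its output on every input $A$ is $\Phi(A)+d$. We use four operations, called *gates*:
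$$
\begin{aligned}
\mathsf{not}(A)&=\mathbb Z\setminus A, &\qquad \mathsf{or}(A)&=A\cup(A+1),\\
\mathsf{end}(A)&=(A+1)\setminus A, & \mathsf{xor}(A)&=A\,\triangle\,(A+1),
\end{aligned}
$$
where $\triangle$ denotes symmetric difference.

**Lemma 3.2.** *Each of the four gates is computed by a device.*

*Proof.* Write $u_k$ for $u(t-k)$, and put $X=u_1(1+u_2)\in\{0,1,2\}$. Consider the following two rows of cell states at time $t$.

| Cell | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| First row | $2$ | $X$ | $\neg u_2$ | $u_2\vee u_3$ | $\neg u_3\wedge u_4$ | |
| Second row | $2$ | $X$ | $2$ | $u_2$ | $\neg u_3$ | $u_3\oplus u_4$ |

The states at time $t+1$ are obtained by lowering every subscript by one. We check that $f$ produces them. Below, $*$ is an arbitrary state and $\beta$ is an arbitrary bit.

For the first two cells of either row,
$$f(*,u_0,2)=2,\qquad f(u_0,2,X)=u_0(1+u_1).$$
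The second identity holds because $X=0$ exactly when $u_1=0$.

For cells 3, 4 and 5 of the first row,
$$
\begin{aligned}
f(2,X,\neg u_2)&=\neg u_1,\\
f(X,\neg u_2,\beta)&=(u_1+u_1u_2+u_2)\bmod 2=u_1\vee u_2,\\
f(\neg u_2,\,u_2\vee u_3,\,\beta)&=u_2\oplus(u_2\vee u_3)=\neg u_2\wedge u_3 .
\end{aligned}
$$
For the first of these, if $X\ne2$ then $X=u_1$ and the value is $\neg u_1$. If $X=2$ then $u_1=u_2=1$ and the value is $\neg u_2=\neg u_1$.

For cells 3, 4, 5 and 6 of the second row,
$$f(2,X,2)=2,\qquad f(X,2,u_2)=u_1,$$
$$f(2,u_2,\beta)=\neg u_2,\qquad f(u_2,\neg u_3,\beta)=u_2\oplus u_3 .$$
For the second of these, the cases $X=0,1,2$ read $f(0,2,u_2)=0$, $f(1,2,0)=1$ and $f(2,2,1)=1$.

The prefixes of the first row of widths 3, 4 and 5 are therefore devices. They compute $\mathsf{not}$, $\mathsf{or}$ and $\mathsf{end}$ with delays 2, 2 and 3. The second row computes $\mathsf{xor}$ with delay 3. ∎

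No other property of $f$ will be used.

A *program* is a finite composition of gates and translations $A\mapsto A+v$, where $v\in\mathbb Z$. Programs commute with translations.

**Lemma 3.3.** *Every program is computed by a device with some delay $d\ge1$.*

*Proof.* Concatenate the devices for the gates of the program, omitting its translations. The output is correct up to a fixed translation. Appending two $\mathsf{not}$ devices increases the delay and changes nothing else, so the delay can be made positive. ∎

A *run* of $A$ is a maximal interval contained in $A$. We record the effect of some programs on a set $A$ that is the union of its runs.

- The gate $\mathsf{xor}$ replaces each run $[a,b)$ by the two points $a$ and $b$.
- The program $\mathsf{start}=\mathsf{end}\circ\mathsf{not}$ maps $A$ to $A\setminus(A+1)$. It replaces each run $[a,b)$ by the point $a$.
- For every $r\in\mathbb Z$ there is a program $\mathsf{grow}_r$ that maps $A$ to the union of the sets $[a,b+r)$, taken over the runs $[a,b)$ of $A$. For $r\ge0$ it is $\mathsf{or}^r$. For $r<0$ it is $\mathsf{not}\circ\mathsf{or}^{|r|}\circ\mathsf{not}$ followed by translation by $r$, which gives $\bigcap_{r\le i\le0}(A+i)$. Runs can merge when $r>0$ and disappear when $r<0$.
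- If $L$ is a power of two, then $\mathsf{xor}^L(A)=A\,\triangle\,(A+L)$. This follows by induction, since applying $A\mapsto A\,\triangle\,(A+L)$ twice gives $A\,\triangle\,(A+2L)$.

All programs in this list fix $\emptyset$.

### 3.3. Construction of the Lookup Table

Fix an alphabet $\Sigma=\{0,\dots,q-1\}$ and a function $\varphi:\Sigma^2\to\Sigma$. We construct a program that applies $\varphi$ to every pair of consecutive symbols in an encoded sequence.

#### 3.3.1. Addresses

The symbol $s$ is represented by the interval $I(s)=[-s,\,qs+1)$. Given a *period* $P>q^2$, a sequence $y\in\Sigma^{\mathbb Z}$ is represented by the stream
$$\operatorname{code}(y)=\bigcup_{j\in\mathbb Z}\bigl(I(y_j)+jP\bigr).$$
If $y_{j-1}=s$ and $y_j=s'$, the gap between their intervals is
$$\bigl[(j-1)P+qs+1,\ \ jP-s'\bigr). \tag{1}$$
Its length is $P-1-qs-s'\ge P-q^2\ge1$, so the intervals $I(y_j)+jP$ are exactly the runs of $\operatorname{code}(y)$. Every point of the $j$th run is at distance less than $P$ from $jP$. The first zero after time $jP$ occurs at $jP+qy_j+1$, so $y_j$ can be read from the part of the stream at times $t\ge jP$.

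The *address* of the pair $(s,s')$ is the interval
$$\operatorname{Addr}(s,s')=[\,qs+1,\ q^2+1-s'\,).$$
Its length is $q^2-(qs+s')$. The $q^2$ addresses thus have distinct positive lengths, and they do not depend on $P$.

**Lemma 3.4.** *For every $P>q^2$ there is a program that maps $\operatorname{code}(y)$ to*
$$\bigcup_j\bigl(\operatorname{Addr}(y_{j-1},y_j)+jP\bigr)$$
*for all $y\in\Sigma^{\mathbb Z}$.*

*Proof.* After $\mathsf{not}$, the runs are the gaps (1). Apply $\mathsf{grow}_{q^2+1-P}$ and then translate by $P$. ∎

#### 3.3.2. Entries

An entry must change one interval while preserving both the length and the position of all the others. We build it from two programs. The first cuts short intervals down to a prescribed length.

**Lemma 3.5 (Trimming).** *Let $1\le\ell<M$ and $N\ge1$. There is a program that fixes $\emptyset$ and acts as follows on every interval $[a,b)$ of length $n$, where $\ell<n\le N$. If $n\le M$, the result is $[a,a+\ell)$. If $n>M$, the result is $[a,b)$.*

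*Proof.* Apply $\mathsf{grow}_{-\ell}$ and then $\mathsf{xor}$. This gives the two points $a$ and $b-\ell$, at distance $n-\ell$. Next, $\mathsf{grow}_{M-\ell-1}$ extends each point to an interval of length $M-\ell$. The two intervals form a single run exactly when $n\le M$. We finish with the following steps.

| Step | Result if $n\le M$ | Result if $n>M$ |
|---|---|---|
| $\mathsf{start}$ | $\{a\}$ | $\{a,\ b-\ell\}$ |
| $\mathsf{grow}_{N-1}$ | $[a,a+N)$ | $[a,\ b-\ell+N)$ |
| $\mathsf{grow}_{\ell-N}$ | $[a,a+\ell)$ | $[a,b)$ |

In the second line, the two pieces merge because $n-\ell\le N$. ∎

The second program moves the two ends of a short interval in opposite directions.

**Lemma 3.6 (Folding).** *Let $M,N\ge1$. There is a program that fixes $\emptyset$ and acts as follows on every interval $[a,b)$ of length $n\le N$, where $n\ne M$. If $n<M$, the result is $[b-M,\ a+M)$. If $n>M$, the result is $[a,b)$.*

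*Proof.* Let $r=\max(M,N)$, and let $L>2r$ be a power of two. Apply $\mathsf{grow}_{L-M}$ to obtain $[a,e)$, where $e=b+L-M$. Put
$$p=\min(e,a+L),\qquad p'=\max(e,a+L).$$
Applying $\mathsf{xor}^L$ gives
$$[a,e)\,\triangle\,[a+L,e+L)=[a,p)\cup[p',e+L).$$
Both runs have length $\min(L,\,L+n-M)>r$. The gap between them has length $p'-p=|n-M|$, which is between 1 and $r$. We now extract this gap.

| Step | Result |
|---|---|
| $\mathsf{xor}$ | $\{a,\ p,\ p',\ e+L\}$ |
| $\mathsf{grow}_{r-1}$ | $[a,a+r)\ \cup\ [p,p'+r)\ \cup\ [e+L,e+L+r)$ |
| $\mathsf{grow}_{-r}$ | $[p,p')$ |

The length bounds show that the second line consists of exactly three runs. The outer two have length $r$, so they vanish in the third line.

Finally, apply $\mathsf{grow}_M$ and translate by $-L$. The result is $[p-L,\ p'+M-L)$. If $n<M$, then $p=e$ and $p'=a+L$, so this is $[b-M,a+M)$. If $n>M$, then $p=a+L$ and $p'=e$, so it is $[a,b)$. ∎

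**Lemma 3.7 (One entry).** *Let $\mathcal I$ be a finite family of intervals in which $[a,b)$ is strictly shorter than every other member. Let $[a',b')$ be an interval with $a'<a$ and $b'\le b$. There is a program that maps $[a,b)$ to $[a',b')$ and fixes $\emptyset$ and every other member of $\mathcal I$.*

*Proof.* Choose $h\ge0$ so large that $\ell=a'+b'-2a+h$ is positive. Put
$$M=b'-a+h,\qquad n=b-a+h.$$
The hypotheses give $1\le\ell<M\le n$.

Apply $\mathsf{grow}_h$. The chosen interval now has length $n$, and the other members have lengths greater than $n$. Let $N$ bound all these lengths.

Apply Lemma 3.5 with target length $\ell$ and threshold $n$. The chosen interval becomes $[a,a+\ell)$, and the others are fixed. Then apply Lemma 3.6 with parameter $M$. The others are again fixed, since their lengths exceed $M$. The chosen interval becomes
$$[a+\ell-M,\ a+M)=[a',\ b'+h).$$
Applying $\mathsf{grow}_{-h}$ completes the program. ∎

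#### 3.3.3. The Full Table

**Lemma 3.8.** *Let $I_1,\dots,I_k$ be intervals of distinct lengths, and let $J_1,\dots,J_k$ be arbitrary intervals. There is a program $\Phi$ with $\Phi(\emptyset)=\emptyset$ and $\Phi(I_i)=J_i$ for every $i$.*

*Proof.* Number the intervals $I_i=[a_i,b_i)$ by increasing length, and write $J_i=[a'_i,b'_i)$. Choose $v\ge0$ such that $b'_i-v\le b_i$ for all $i$. Then choose $w\ge0$ so large that each padded answer
$$J_i^*=[\,a'_i-v-w,\ \ b'_i-v\,)$$
starts strictly to the left of $a_i$ and is longer than $I_k$.

In the family $\{J_1^*,\dots,J_{i-1}^*,I_i,\dots,I_k\}$, the interval $I_i$ is strictly the shortest. Lemma 3.7 gives a program $\Phi_i$ that maps $I_i$ to $J_i^*$ and fixes $\emptyset$ and the other members. Thus $\Phi_k\circ\dots\circ\Phi_1$ maps $I_i$ to $J_i^*$ for every $i$. Follow it by $\mathsf{grow}_{-w}$ and translation by $v+w$. ∎

#### 3.3.4. The Lookup Procedure

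**Lemma 3.9.** *For every $\varphi:\Sigma^2\to\Sigma$ there are a period $P>q^2$ and a program $\Psi$ such that, for all $y\in\Sigma^{\mathbb Z}$,*
$$\Psi(\operatorname{code}(y))=\operatorname{code}(y'),\qquad\text{where } y'_j=\varphi(y_{j-1},y_j).$$

*Proof.* By Lemma 3.8, some program $\Phi$ fixes $\emptyset$ and maps $\operatorname{Addr}(s,s')$ to $I(\varphi(s,s'))$ for all $s,s'$. This program does not depend on $P$.

Since $\Phi$ is a finite composition of local operations, there is an $R$ such that membership of $t$ in $\Phi(A)$ depends only on $A\cap[t-R,t+R+1)$. Choose $P>q^2+2R$. All addresses lie in $[1,q^2+1)$. Hence, for any sequence of addresses $B_j$, each such window meets at most one of the sets $B_j+jP$. Since $\Phi$ fixes $\emptyset$ and commutes with translations,
$$\Phi\Bigl(\bigcup_j(B_j+jP)\Bigr)=\bigcup_j\bigl(\Phi(B_j)+jP\bigr).$$
Let $\Psi$ be the program of Lemma 3.4 for this $P$, followed by $\Phi$. ∎

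### 3.4. Supercell Design

Let $G$ be a one-way automaton with state set $S$ and local rule $g:S^2\to S$. We now construct the blocks, or *supercells*, that represent its cells.

Let $\Sigma=(S\cup\{\bot\})^2$, where $\bot$ is a new blank symbol, and number the elements of $\Sigma$ arbitrarily. We call the two components of a symbol *fast* and *slow*. If $\alpha$ is the fast component of $s'$ and $\beta$ is the slow component of $s$, put
$$
\varphi(s,s')=
\begin{cases}
(g(\alpha,\beta),\,g(\alpha,\beta)) & \text{if }\alpha\ne\bot\text{ and }\beta\ne\bot,\\
(\alpha,\beta)&\text{otherwise.}
\end{cases}
$$

Take $P$ and $\Psi$ from Lemma 3.9. By Lemma 3.3, some device $D$ computes $\Psi$ with delay $d\ge1$. Let $W$ be its width and $\rho$ its memory. For each $i\in\mathbb Z$, place a copy $D_i$ of $D$ on the cells $[iW,(i+1)W)$.

Now define the constants
$$\tau=\rho+P,\qquad K=\tau+P,\qquad \lambda=K(d+P),\qquad \mu=Kd,$$
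$$H=\lambda-\mu=KP,\qquad T=\lambda d=\mu(d+P).$$
Each of $\lambda,\mu,H,T$ is at least $K$. A supercell will consist of $H$ copies of $D$, and one simulated step will take time $T$. Neither $\varphi$ nor $D$ depends on these constants.

#### 3.4.1. Signals

Fix $c\in S^{\mathbb Z}$ and write $c^n=G^n(c)$. We assign a symbol $y^i_j\in\Sigma$ to each *site* $(i,j)\in\mathbb Z^2$. This will be the $j$th symbol of the stream entering $D_i$, and it will arrive around time
$$\theta(i,j)=id+jP.$$

For $n\ge0$ and $k\in\mathbb Z$, define the *event*
$$E(n,k)=\bigl(n\mu+kH,\ (n-k)\mu\bigr).$$
Substitution gives
$$
\begin{aligned}
\theta(E(n,k))&=nT,\\
E(n,k)+(\lambda,0)&=E(n+1,k+1),\\
E(n,k)+(\mu,\mu)&=E(n+1,k).
\end{aligned}\tag{2}
$$
The coordinates $(i,j)$ of $E(n,k)$ satisfy $i-j=k\lambda$. The events are therefore exactly the sites with $\mu\mid j$, $\lambda\mid(i-j)$ and $\theta(i,j)\ge0$.

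Each event emits two signals, which define the symbols $y^i_j$ as follows.

- At $E(n,k)+(r,0)$, for $0\le r<\lambda$, the fast component is $c^n_k$.
- At $E(n,k)+(r,r)$, for $0\le r<\mu$, the slow component is $c^n_k$.
- All other components are $\bot$.

By (2), the fast signals partition the sites with $\mu\mid j$ and $\theta\ge0$. Likewise, the slow signals partition the sites with $\lambda\mid(i-j)$ and $\theta\ge0$. So the symbols are well defined, and both components are nonblank only at events.

**Lemma 3.10.** *If $\theta(i+1,j)>0$, then $y^{i+1}_j=\varphi(y^i_{j-1},y^i_j)$.*

*Proof.* Suppose first that $(i+1,j)=E(n,k)$, so that $n\ge1$. By (2), the fast component at $(i,j)$ is $c^{n-1}_{k-1}$ and the slow component at $(i,j-1)$ is $c^{n-1}_k$. Thus $\varphi$ gives $(c^n_k,c^n_k)$, as required.

Otherwise no signal starts at $(i+1,j)$. Its fast component equals that at $(i,j)$, and its slow component equals that at $(i,j-1)$. At least one of the two is blank, so $\varphi$ copies them. ∎

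Give $D_i$ the input
$$A_i=\operatorname{code}(y^i)+id.$$
Let $x^t$ be the configuration formed by the states of all the $D_i$ at time $t$ on these inputs.

**Lemma 3.11.** *At every time $t\ge P$, the output of $D_i$ agrees with $A_{i+1}$, and $x^{t+1}=V(x^t)$.*

*Proof.* By Lemma 3.9, the output of $D_i$ is $\operatorname{code}(y')+(i+1)d$, where $y'_j=\varphi(y^i_{j-1},y^i_j)$. By Lemma 3.10, $y'_j$ can differ from $y^{i+1}_j$ only when $\theta(i+1,j)\le0$. The runs representing those symbols lie entirely at times less than $P$. This proves the first claim.

At every time $t\ge P$, the cell immediately to the left of each device therefore holds that device's input bit. The second claim now follows from condition 2 in the definition of a device. ∎

#### 3.4.2. The Block Representation

It remains to show that, at suitable times, the content of a supercell depends only on the state it represents, and determines that state.

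**Lemma 3.12.** *There is an injective map $\iota:S\to\{0,1,2\}^{HW}$, independent of $c$, such that*
$$x^{nT+\tau}=\sigma_{n\mu W}\,\bar\iota(c^n)\qquad\text{for all } n\ge0.$$

*Proof.* The state of $D_i$ at time $nT+\tau$ is a fixed function of its input at the $\rho$ times in $[nT+P,\ nT+\tau)$. Every point of the run representing $y^i_j$ is at distance less than $P$ from $\theta(i,j)$. This run can therefore meet those times only if
$$nT<\theta(i,j)<nT+K. \tag{3}$$

The signals from an event $E(n',k')$ occupy sites with $n'T\le\theta<(n'+1)T$. Since $K\le T$, a nonblank component at a site satisfying (3) comes from an event $E(n,k')$. Each step along a signal increases $i$ by one and $\theta$ by at least one. The site is thus fewer than $K\le H$ steps from that event, and
$$n\mu+k'H\le i<n\mu+(k'+1)H.$$

Now fix $k$, and consider the $H$ devices $D_i$ with $i=n\mu+kH+i'$ and $0\le i'<H$. By the preceding inequality, the only signals that affect their states come from $E(n,k)$. Write their sites as $E(n,k)+(i',j')$. Such a site has time $nT+\theta(i',j')$, and (3) becomes $0<\theta(i',j')<K$. At these sites:

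- the fast component is $c^n_k$ if $j'=0$, and is blank otherwise;
- the slow component is $c^n_k$ if $j'=i'$, and is blank otherwise.

With time measured from $nT$, this description depends on $c$, $n$ and $k$ only through the state $c^n_k$. The $HW$ cells of these devices therefore form a word $\iota(c^n_k)$, for a map $\iota$ that depends on none of $c,n,k$. The word begins at cell $(n\mu+kH)W$, which proves the displayed formula.

For injectivity, suppose that $\iota(s)=\iota(s')$. Carry out the construction for the two constant configurations with values $s$ and $s'$. They give the same configuration $x^\tau$. By Lemma 3.11, they give the same $x^t$ for all $t\ge\tau$, and hence the same streams $A_i$ from time $\tau$ onward.

The site $(\lambda-1,0)$ has time $(\lambda-1)d\ge K\ge\tau$. As noted in Section 3.3.1, its symbol can be read from the part of $A_{\lambda-1}$ that begins at this time. The symbol is therefore the same in both constructions. The site lies on the fast signal from $E(0,0)$, so its fast component is $s$ in one construction and $s'$ in the other. Hence $s=s'$. ∎

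*Proof of Theorem 3.1.* By Lemmas 3.11 and 3.12, every $c\in S^{\mathbb Z}$ satisfies
$$V^T(\bar\iota(c))=V^T(x^\tau)=x^{T+\tau}=\sigma_{\mu W}\,\bar\iota(G(c)),$$
and $\iota$ is injective. Thus $V$ simulates every one-way automaton $G$, and so does $U=\sigma_{-1}V$. Lemma 2.1 completes the proof. ∎

### 3.5. A One-Way Variant

The proof used the local rule only through Lemma 3.2. It therefore applies to any rule, on any finite state set containing 0 and 1, that has devices for the four gates. This gives a small universal automaton in which each cell reads only itself and its left neighbor.

**Theorem 3.13.** *There is an intrinsically universal one-way cellular automaton with six states.*

*Proof.* The states are the two bits and the four pairs of bits. Define a map $\pi$ on pairs by
$$\pi(0,0)=\pi(1,1)=(1,0),\qquad \pi(1,0)=(1,1),\qquad \pi(0,1)=(0,1).$$
A cell whose left neighbor is in state $v$ is updated as follows.

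| | Own state is a bit | Own state is a pair $(a,b)$ |
|---|---|---|
| $v$ is a bit | $\neg v$ | $(b,v)$ |
| $v$ is a pair | $1$ if $v=(1,1)$, otherwise $0$ | $\pi(v)$ |

Take this automaton as $V$, regarding its rule as a function of three arguments that ignores the first.

A single bit cell is a device for $\mathsf{not}$. For $k\ge1$, a row of $k$ pair cells followed by a bit cell is also a device. In the notation of Lemma 3.2, its $j$th pair cell holds $\pi^{j-1}(u_{j+1},u_j)$, and its last cell holds 1 exactly when $\pi^{k-1}(u_{k+2},u_{k+1})=(1,1)$. For $k=1,2,3$, the outputs are
$$u_2\wedge u_3,\qquad \neg u_3\wedge u_4,\qquad \neg(u_4\oplus u_5).$$
The first device, placed between two $\mathsf{not}$ devices, computes $\mathsf{or}$. The second computes $\mathsf{end}$. The third, followed by $\mathsf{not}$, computes $\mathsf{xor}$. Lemma 3.2 thus holds for this rule, and the rest of the proof of Theorem 3.1 applies unchanged. ∎
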